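\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fall}[2]{#1^{\downarrow #2}}
\newcommand{\hc}{\hat{\chi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title[Random walk on irreducible representations]{Convergence rates of random walk on irreducible representations of the symmetric group, from every state and at every time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random walk on the irreducible representations of $S_n$, driven by the defining representation, is studied from an arbitrary starting state. Its total variation distance to Plancherel measure is shown to equal that of an explicit Ornstein--Uhlenbeck process to its equilibrium, up to an error tending to $0$ uniformly in the starting state and the number of steps. The same holds for every driving representation whose constituents have first row at least $n-n/\log^8n$. Consequences include a necessary and sufficient condition for cutoff from a given state, the random limit profile from a typical state, and an asymptotic formula for transition probabilities.
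\end{abstract}

\maketitle

\section{Introduction}

A representation $\eta$ of $S_n$ defines a Markov chain on the partitions of $n$. Its transition probabilities are
\[ K(\lambda,\mu)=\frac{d_\mu\, m_\mu(\lambda\otimes\eta)}{d_\lambda d_\eta}, \]
where $d$ denotes dimension and $m_\mu$ the multiplicity of $\mu$. The chain is reversible for the Plancherel measure $\pi(\mu)=d_\mu^2/n!$. Fulman \cite{F1} proved that if $\eta$ is the defining representation and the walk starts at the trivial representation, then there is a total variation cutoff at $\frac12n\log n$ steps. Later work on such chains treats separation distance \cite{F2}, modular representations and quantum groups \cite{BDLT}, and groups of Lie type \cite{FLT}, \cite{LT}.

This paper finds the total variation distance, up to $o(1)$, from every starting state and after every number of steps. There are several reasons for wanting the whole range.

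\vspace{.1in}

(1): For a walk on a group the starting point is irrelevant, and exact profiles are known for random transpositions \cite{T1} and for other conjugacy classes \cite{T2}. Here the starting point matters, and the trivial representation is very atypical. From a $\pi$-typical state the walk turns out to mix in order $n$ steps, without cutoff, and with a profile which stays random in the limit.

(2): The time scale $n$ is the one on which the shape of the diagram evolves; see Hora \cite{H2}, and \cite{BO} for the determinantal structure of closely related dynamics. Gaussian limit theorems \cite{Ke}, \cite{H1}, \cite{IO}, \cite{Sn} describe finitely many characters at once. Our result says that such statistics, with a slowly growing number of cycles, account for the entire total variation distance.

(3): The problem calls for a new kind of character estimate. The uniform bounds of \cite{FS} and \cite{T3} lose a factor exponential in the size of the support, which is fatal on the time scale $n$. We show that the characters of a diagram on cycles of length at most $\log^3n$ control its characters on all permutations, in $L^2$ and with no such loss.

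\vspace{.1in}

The paper is arranged as follows. Section \ref{gauss} collects facts about Gaussian measures. Section \ref{group} develops the group theoretic tools; the chief one reduces the $L^2$ distance to the size of two entire functions of one variable. Section \ref{main} states, discusses and proves the main result. Section \ref{local} deduces a formula for individual transition probabilities.

\section{Preliminaries on Gaussian measures} \label{gauss}

Throughout, $n$ is large, and
\[ M=\lceil\log^3n\rceil,\qquad S=M^3. \]
The letters $c,C$ denote positive constants. We write $\tO(x)$ for $O(x\log^Cn)$, and $\fall nk=n(n-1)\cdots(n-k+1)$. The letter $\nu$ always denotes a partition, possibly empty, with no part equal to $1$. It has $m_k$ parts equal to $k$.

Let $Z_2,Z_3,\dots$ be independent standard normal variables. The normalized Hermite polynomials $h_\nu=\prod_k He_{m_k}(Z_k)/\sqrt{m_k!}$ are an orthonormal basis of their $L^2$ space. We have $Z_k=\partial_k+\partial_k^*$, where $\partial_k=\partial/\partial Z_k$ and $\partial_k^*h_\nu=\sqrt{m_k+1}\,h_{\nu\cup k}$.

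Given $\xi=(\xi_2,\dots,\xi_M)$ and $t>0$, put $a_k=e^{-kt}\xi_k$ and $q_k=e^{-2kt}$. Let $g$ be the density of $\bigotimes_{k=2}^MN(a_k,1-q_k)$ with respect to $\bigotimes_{k=2}^MN(0,1)$, and let $D$ be the total variation distance between these two measures. Mehler's formula says that
\begin{equation}\label{mehler}
g=\sum_\nu e^{-t|\nu|}h_\nu(\xi)\,h_\nu ,
\end{equation}
the sum being over $\nu$ with parts at most $M$.

\begin{lemma}\label{gfacts}
\begin{enumerate}
\item For fixed $\xi$, the distance $D$ is nonincreasing in $t$.
\item $D\ge1-e^{-|a|^2/8}$ and $D\ge1-2t^{1/4}$. Also $D\ge c$ for bounded $t$.
\item If $g'$ is formed with the same means and with variances $1-q_k'\in(0,1]$, then
\[ \langle g,g'\rangle=\prod_k(1-q_kq_k')^{-1/2}\exp\left(\frac{a_k^2(2-q_k-q_k')}{2(1-q_kq'_k)}\right). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The first measure is the law at time $t$ of an Ornstein--Uhlenbeck process started at $\xi$, and the second is its stationary law. This gives part 1. The first bound in part 2 comes from the event $\langle a,Z\rangle>|a|^2/2$. The second holds because the Hellinger affinity of the coordinate $k=2$ is at most $\sqrt2(1-q_2)^{1/4}$. The third comes from the event $|Z_2-a_2|\le1$. Part 3 is a Gaussian integral.
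\end{proof}

As in \cite{F1}, a sequence of chains with specified starting states has a cutoff if there are $r_n\to\infty$ such that, for each $\epsilon\in(0,1)$, the total variation distance tends to $1$ after $[(1-\epsilon)r_n]$ steps and to $0$ after $[(1+\epsilon)r_n]$ steps.

\section{Preliminaries on group theory} \label{group}

Write $\hc^\lambda=\chi^\lambda/d_\lambda$. Let $C_\nu\subset S_n$ be the class of permutations whose nontrivial cycles have lengths $\nu$. Such a permutation moves $|\nu|$ points, and $|C_\nu|=\fall n{|\nu|}/z_\nu$ with $z_\nu=\prod k^{m_k}m_k!$. The functions
\[ f_\nu(\lambda)=|C_\nu|^{1/2}\hc^\lambda(\nu) \]
form an orthonormal basis of $L^2(\pi)$, and (see \cite[Section 3]{F1})
\begin{equation}\label{diag}
\frac{K^r(\lambda,\mu)}{\pi(\mu)}=\sum_\nu\hc^\eta(\nu)^rf_\nu(\lambda)f_\nu(\mu).
\end{equation}
We write $f_k$ when $\nu$ has the single part $k$.

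The first lemma is a quantitative version of the central limit theorem of Kerov \cite{Ke} and Hora \cite{H1}.

\begin{lemma}\label{mult}
Let $2\le k\le s\le n^{1/10}$. The matrices $\langle f_kf_\nu,f_{\nu'}\rangle_\pi$ and $\langle Z_kh_\nu,h_{\nu'}\rangle$, indexed by $|\nu|,|\nu'|\le s$, differ by at most $Cs^4/\sqrt n$ in operator norm. Their entries vanish if $|\nu|$ and $|\nu'|$ differ by more than $k$.
\end{lemma}

\begin{proof}
Identify $f_\nu$ with $|C_\nu|^{-1/2}$ times the class sum in $\ell^2(S_n)$. Then multiplication by $f_k$ is $|C_k|^{-1/2}$ times the sum of the left translations by the $k$-cycles. The last assertion is now clear.

Let $\sigma'=\tau\sigma$, where $\tau$ is a $k$-cycle and $\sigma,\sigma'$ each move at most $s$ points. Label a point of the cycle $\tau$ by N if $\sigma$ fixes it, by D if $\sigma'$ fixes it, and by B otherwise. No point gets two labels. If $x$ has label D, then its predecessor on $\tau$ is $\sigma(x)$, which does not have label N. If $x$ has label N, then its successor is $\sigma'(x)$.

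If there is no label B, the labels are therefore all N or all D. The first case adds a disjoint $k$-cycle, and contributes the entries $((m_k+1)\fall{(n-|\nu|)}k/\fall nk)^{1/2}$ from $\nu$ to $\nu\cup k$. This is $\partial_k^*$ up to $O(s^3/n)$. The second case is the adjoint.

If there are $j\ge1$ labels B, then the labels, read from one of these, form $j$ blocks $\mathrm{BD\cdots DN\cdots N}$. There are at most $k^{2j}$ such words. Fix one, with $i$ letters N and $i'$ letters D. Given $\sigma$, there are at most $s^jn^i$ choices of $\tau$, since each D point is determined by its predecessor. Given $\sigma'$, there are at most $s^jn^{i'}$ choices, since each N point is determined by its successor. By Schur's test the word contributes an operator of norm at most $|C_k|^{-1/2}s^jn^{(k-j)/2}\le\sqrt{2k}\,(s/\sqrt n)^j$. Now sum over the words.
\end{proof}

For $0\le s\le n$ define
\[ \kappa(s)=s+n\,\omega(s/n),\qquad \omega(y)=y+(1-y)\log(1-y)=\sum_{j\ge2}\frac{y^j}{j(j-1)}. \]
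Thus $s\le\kappa(s)\le s+s^2/n$ and $1-s/n\le e^{-\kappa(s)/n}$. The \emph{depth} of a partition $\mu$ of $n$ is $n-\mu_1$.

\begin{lemma}\label{depth}
Let $\mu$ have depth $\epsilon n$ with $\epsilon\le1/100$, and let $s=|\nu|$. Then
\[ |\hc^\mu(\nu)|\le\exp\left(-\epsilon\kappa(s)+C\epsilon^2s\right). \]
If $s\le S$ and $\epsilon^2s=o(1)$, then $\hc^\mu(\nu)=\exp(-\epsilon s+O(\epsilon^2s+\epsilon s^2/n))$.
\end{lemma}

\begin{proof}
Let $\sigma\in C_\nu$, and place $1,\dots,n$ at random in the boxes of $\mu$. By the Young symmetrizer formula \cite[Section 2.1]{FS}, $\hc^\mu(\sigma)$ is the mean of the variable which equals $\operatorname{sgn}(\sigma_2)$ if $\sigma=\sigma_1\sigma_2$ with $\sigma_1$ preserving rows and $\sigma_2$ preserving columns, and equals $0$ if there is no such factorization.

Let $B$ be the set of the $k=\epsilon n$ points below the first row. Let $B'$ be the set of points of the first row lying above them, and let $J$ be the set of points of $B$ moved by $\sigma$. If $J$ is empty the variable equals $1$. In general it vanishes unless $\sigma^{-1}(J)\setminus J\subset B'$. Given $B$, this has probability at most $(2\epsilon)^{|\sigma^{-1}(J)\setminus J|}$. The chance that $J$ is a specified set of size $j$ is
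\[ \frac{\fall kj}{\fall nj}\cdot\frac{\fall{(n-s)}{(k-j)}}{\fall{(n-j)}{(k-j)}}\le\epsilon^j\left(\frac{n-s}{n-j}\right)^{k-j}\le e^{-\epsilon\kappa(s)}(e^3\epsilon)^j. \]
Split $J$ into whole cycles of $\sigma$ and maximal proper arcs of cycles. A whole cycle of length $l\ge2$ has weight $(e^3\epsilon)^l$, and an arc of length $l\ge1$ has weight $2\epsilon(e^3\epsilon)^l$. All possible pieces together have weight $O(\epsilon^2s)$. Hence
\[ \left|\hc^\mu(\nu)-\fall{(n-k)}s/\fall ns\right|\le e^{-\epsilon\kappa(s)}\left(e^{C\epsilon^2s}-1\right). \]
Since $\fall{(n-k)}s/\fall ns$ is the chance that $J$ is empty, both claims follow.
\end{proof}

For the rest of this section fix a partition $\lambda$ of $n$. Let $d_{\lambda/\mu}$ count standard tableaux of shape $\lambda/\mu$, and put $s^*_\mu=\fall n{|\mu|}d_{\lambda/\mu}/d_\lambda$. Let $\alpha_i=\lambda_i-i+\frac12$ and $\beta_i=\lambda'_i-i+\frac12$ be the modified Frobenius coordinates, where $i$ runs over the at most $\sqrt n$ diagonal boxes. Set
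\[ \Phi(z)=\prod_i\frac{z+\beta_i}{z-\alpha_i}. \]
We use two classical identities. The first is Frobenius's formula \cite[Section 3]{IO}, and the second is from \cite[Section 12]{OO}:
\begin{align}
\fall nk\,\hc^\lambda(k)&=-\frac1k\,[z^{-1}]\ \fall{\left(z+\tfrac{k-1}2\right)}k\ \frac{\Phi(z+k/2)}{\Phi(z-k/2)},\label{frob}\\
\Phi(z)&=\sum_{k\ge0}\frac{s^*_{(k)}}{\fall{(z-\frac12)}k}.\label{oo}
\end{align}
In \eqref{frob} the coefficient is taken in the expansion at infinity.

With $s_\mu$ and $p_k$ the Schur and power sum symmetric functions, define numbers $c_\mu$ and an entire function $\Psi_\lambda$ by
\[ e^{-np_1}\sum_\mu s^*_\mu s_\mu=\sum_\mu c_\mu s_\mu,\qquad \Psi_\lambda(u)=e^{-nu}\sum_{k\ge0}s^*_{(k)}u^k. \]
Let $(i|j)$ be the hook with arm $i$ and leg $j$. The next two lemmas use the determinantal structure behind the Giambelli formula for $s_\mu^*$; compare \cite{ORV}, where the recurrence \eqref{rec} also appears.

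\begin{lemma}\label{hooks}
Let $t>0$ and $x=e^{-2t}/n$. Then
\[ \sum_\nu e^{-2t\kappa(|\nu|)}f_\nu(\lambda)^2\le\sum_\mu x^{|\mu|}c_\mu^2\le\prod_{j\ge0}\Big(1+\sum_{i\ge0}x^{i+j+1}c_{(i|j)}^2\Big). \]
\end{lemma}

\begin{proof}
By the branching rule,
\[ \sum_\mu c_\mu s_\mu=\sum_\nu\frac{\fall n{|\nu|}\hc^\lambda(\nu)}{z_\nu}\,p_\nu\,Y_{|\nu|}(p_1),\qquad Y_s(p)=e^{-np}(1+p)^{n-s}. \]
Orthogonality of the power sums gives
\[ \sum_\mu x^{|\mu|}c_\mu^2=\sum_\nu x^{|\nu|}\fall n{|\nu|}f_\nu(\lambda)^2\,N_{|\nu|},\qquad N_s=\sum_l l!\,x^l\,([p^l]Y_s)^2. \]
By Cauchy--Schwarz, $N_s\ge Y_s(-w)^2e^{-w^2/x}$. Take $w=e^{-2t}w_1$ with $w_1=1-\sqrt{1-s/n}$. As $\log Y_s(-w)$ is concave in $w$ and vanishes at $0$,
\[ \log N_s\ge e^{-2t}\left(2\log Y_s(-w_1)-nw_1^2\right)=e^{-2t}n\,\omega(s/n). \]
Also $\log(\fall ns/n^s)\ge n\int_0^{s/n}\log(1-y)\,dy=-n\,\omega(s/n)$. Since $1-e^{-2t}\le2t$, the first inequality follows.

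Take $N>n$ and put $\ell_i=\lambda_i+N-i$ for $1\le i\le N$. Consider the matrix with entries $\fall{\ell_i}m$, $m\ge0$. By Aitken's determinant formula \cite[Corollary 7.16.3]{St}, $s_\mu^*$ is its minor on the columns $\mu_j+N-j$, divided by its minor on the first $N$ columns. So in $N$ variables, $\sum s^*_\mu s_\mu$ is a constant times $\det[\phi_i(x_j)]$ divided by the Vandermonde determinant, where $\phi_i(x)=\sum_m\fall{\ell_i}mx^m$. Multiplying by $e^{-np_1}$ replaces $\phi_i(x)$ by $e^{-nx}\phi_i(x)$. Hence the $c_\mu$ with at most $N$ rows are likewise ratios of maximal minors of a matrix with $N$ rows.

Row reduce this matrix so that the first $N$ columns form the identity. The row with a $1$ in column $N-1-j$ then has the entry $(-1)^jc_{(i|j)}$ in column $N+i$. Multiply column $m$ by $x^{m/2}$. By Cauchy--Binet the sum of the squared maximal minors is the Gram determinant of the rows, and this is at most the product of their squared lengths. Letting $N\to\infty$ gives the second inequality.
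\end{proof}

\begin{lemma}\label{ode}
Let $R>\sqrt n$, and suppose that $|\Psi_\lambda|\le B$ and $|\Psi_{\lambda'}|\le B$ on the disc $|u|\le1/R$. Then
\[ |c_{(i|j)}|\le(j+1)(1+2\pi R)B^2R^{i+j+1}. \]
\end{lemma}

\begin{proof}
The rows of the matrix $(\fall{\ell_i}m)$ are eigenvectors of the operator $(Ty)_m=y_{m+1}+my_m$, so their span is invariant. Let $y^j$ be the reduced row with a $1$ in column $N-1-j$, so that $y^j_{N+i}=(-1)^js^*_{(i|j)}$. Inspecting the first $N$ columns shows that $Ty^j=(N-1-j)y^j+y^{j+1}+y^j_Ny^0$ for $j<N-1$. Column $N+i$ of this equation reads
\begin{equation}\label{rec}
s^*_{(i+1|j)}+s^*_{(i|j+1)}+(i+j+1)s^*_{(i|j)}=s^*_{(i|0)}s^*_{(0|j)}.
\end{equation}
Specializing $p_k=u^k-v^k$ in the definition of $c_\mu$ gives
\begin{align*}
F(u,v)&:=1+(u-v)\sum c_{(i|j)}u^i(-v)^j\\
&\phantom{:}=e^{-n(u-v)}\Big(1+(u-v)\sum s^*_{(i|j)}u^i(-v)^j\Big).
\end{align*}
In terms of $F$, the recurrence \eqref{rec} says that
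\[ (u\partial_u+v\partial_v)F+n(u-v)F=\Big(\frac1v-\frac1u\Big)\big(F-\Psi_\lambda(u)\Psi_{\lambda'}(-v)\big). \]
Fix $u\ne v$ of modulus $1/R$. Put $b=1/v-1/u$ and $\Theta(w)=b/w+n(u-v)w$. Then
\[ \frac d{dw}\left(e^{\Theta(w)}F(wu,wv)\right)=-\frac b{w^2}\,e^{\Theta(w)}\Psi_\lambda(wu)\Psi_{\lambda'}(-wv), \]
and $\re\Theta(w)=(1-n|w|^2/R^2)\re(b/w)$.

Integrate along the radius from $0$ to $-b/|b|$, and then along the shorter arc of the unit circle to $1$. On this path $\re\Theta$ increases from $-\infty$, and on the radius it does so at rate at least $|b|/|w|^2$. Therefore $|F(u,v)|\le(1+\pi|b|)B^2\le(1+2\pi R)B^2$. Finally, $c_{(i|j)}$ is a signed sum of $j+1$ Taylor coefficients of $F$ of total degree $i+j+1$. Cauchy's estimate completes the proof.
\end{proof}

\section{The symmetric group} \label{main}

Subsection \ref{state} states and discusses the main result. Subsections \ref{large} and \ref{small} treat the terms of \eqref{diag} with $|\nu|>S$ and $|\nu|\le S$ respectively. Subsection \ref{finish} completes the proof.

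\subsection{Main result: statement and discussion} \label{state}

For a partition $\lambda$ of $n$ and $t>0$, let $g_{\lambda,t}$ and $D(\lambda,t)$ be the objects of Section \ref{gauss} with $\xi_k=f_k(\lambda)=(\fall nk/k)^{1/2}\hc^\lambda(k)$. Thus
\[ D(\lambda,t)=\Big\|\bigotimes_{k=2}^MN\big(e^{-kt}f_k(\lambda),\,1-e^{-2kt}\big)-\bigotimes_{k=2}^MN(0,1)\Big\|_{TV}. \]
Put $D(\lambda,0)=1$. If $\eta=\bigoplus m_\mu\mu$, its \emph{mean depth} is $\sum_\mu(n-\mu_1)m_\mu d_\mu/d_\eta$. Let $K^r_\lambda$ be the law of the walk after $r$ steps from $\lambda$.

\begin{theorem}\label{thm}
There is a sequence $\epsilon_n\to0$ with the following properties.
\begin{enumerate}
\item Let $\eta$ be the defining representation of $S_n$. Then for every partition $\lambda$ of $n$ and every $r\ge0$,
\[ \big|\,\|K^r_\lambda-\pi\|_{TV}-D(\lambda,r/n)\,\big|\le\epsilon_n. \]
\item Let $\eta$ be any representation of $S_n$ whose constituents have depth at most $n/\log^8n$, and whose mean depth $b$ is positive. Then the same holds with $D(\lambda,rb/n)$ in place of $D(\lambda,r/n)$.
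\end{enumerate}
\end{theorem}

Part 2 includes the action on $k$-element subsets, and the $k$th tensor, symmetric and exterior powers of the defining representation, for $k\le n/\log^8n$. The mixing time can be read off from the quantity
\[ T(\lambda)=\max\Big(0,\ \max_{2\le k\le M}\frac{\log|f_k(\lambda)|}k\Big). \]

\begin{cor}\label{cor}
Let $\eta$ be as in Theorem \ref{thm}, with $b=1$ in the case of part 1.
\begin{enumerate}
\item If $r=\frac nb(T(\lambda)+c)$ with $c\ge1$, then $\|K^r_\lambda-\pi\|_{TV}\le e^{-2c}+\epsilon_n$.
\item If $r=\frac nb(T(\lambda)-c)\ge0$ with $c>0$, then $\|K^r_\lambda-\pi\|_{TV}\ge1-\exp(-e^{4c}/8)-\epsilon_n$.
\item The walk started from $\lambda^{(n)}$ has a cutoff if and only if $T(\lambda^{(n)})\to\infty$.
\item If $\lambda$ is chosen from $\pi$ and $rb/n\to t\in(0,\infty)$, then $\|K_\lambda^r-\pi\|_{TV}$ converges in distribution to
\[ \Big\|\bigotimes_{k\ge2}N(e^{-kt}\xi_k,1-e^{-2kt})-\bigotimes_{k\ge2}N(0,1)\Big\|_{TV}, \]
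where the $\xi_k$ are independent standard normal variables.
\end{enumerate}
\end{cor}

These statements should be compared with the following result.

\begin{theorem}\label{old} {\rm(\cite[Theorem 4.1]{F1})}
Let $\eta$ be the defining representation and let $\lambda=(n)$. After $\frac12n\log n+cn$ steps, with $c\ge1$, the distance to $\pi$ is at most $e^{-2c}/2$. After $\frac12n\log n-cn$ steps, with $0\le c\le\frac16\log n$, it is at least $1-Ce^{-4c}$.
\end{theorem}

For $\lambda=(n)$ one has $T(\lambda)=\frac12\log n-o(1)$. So Corollary \ref{cor} carries the cutoff of Theorem \ref{old} over to every starting state for which a cutoff exists. In the case $\lambda=(n)$, $t=\frac12\log n+c$, the means $e^{-kt}f_k(\lambda)$ tend to $e^{-kc}/\sqrt k$. At $c=0$ their squares have infinite sum, which shows that no bounded number of cycles would suffice in Theorem \ref{thm}. When $t$ is bounded, the variances $1-e^{-2kt}$ enter as well, and they are what prevents a cutoff.

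{\bf Remark:} Unlike Theorem \ref{old}, our result is asymptotic, and we give no rate for $\epsilon_n$. We also do not treat constituents of depth beyond $n/\log^8n$. For depth comparable to $n$ the eigenvalues are no longer close to a function of $|\nu|$ alone, and a different formula would be needed.

\subsection{Permutations of large support} \label{large}

Fix $A\ge1$. Call $(\lambda,t)$ \emph{$A$-regular} if
\[ 1/A\le t\le2\log n\qquad\text{and}\qquad\sum_{k=2}^Me^{-2kt}f_k(\lambda)^2\le A. \]
From now on constants may depend on $A$, and estimates are uniform over $A$-regular pairs. We keep the notation $a_k=e^{-kt}f_k(\lambda)$, now for all $k\le n$. The goal of this subsection is the following character estimate.

\begin{prop}\label{tail}
Let $(\lambda,t)$ be $A$-regular. Then $a_k=\tO(n^{-1/2})$ for $M<k\le S$, and
\[ \sum_{|\nu|>S}e^{-2t\kappa(|\nu|)}f_\nu(\lambda)^2\le e^{-M^2}. \]
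\end{prop}

Put $R=\sqrt n\,e^t$. Since $\sum_{|\nu|=s}f_\nu(\lambda)^2\le n^s$, the proposition is immediate if $R>2n$. So assume that $R\le2n$.

We compare $\Phi$ with its analogue for the Plancherel limit shape. For $z\notin[-2\sqrt n,2\sqrt n]$, let $G=G(z)$ be the root of $1/G+nG=z$ with $|G|<n^{-1/2}$. Its level curves $|G|=\mathrm{const}$ are confocal ellipses. Put
\[ V(z)=2nG-z\log(1+nG^2),\qquad E(z)=\sum_i\log\frac{z+\beta_i}{z-\alpha_i}-V(z). \]
Then $V'=-\log(zG)$. As a power series in $G$, the function $V$ is $nG$ plus terms $\pm n^jG^{2j-1}/(j(j-1))$ with $j\ge2$. In particular $|V|\le C\sqrt n$, and so
\begin{equation}\label{crude}
|E(z)|\le C\sqrt n\log n\qquad\text{if }|\im z|\ge1.
\end{equation}
Define $W\ge\sqrt n$ by $W+n/W=\max(\alpha_1,\beta_1,2\sqrt n)$.

\begin{lemma}\label{shape}
We have $W/R\le1-c/\log n$, and $|E(z)|\le\log n$ whenever $|G(z)|\le e^{3/M}/R$. Moreover $a_k=\tO(n^{-1/2})$ for $M<k\le S$.
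\end{lemma}

\begin{proof}
Expand $E=\sum_ke_k(RG)^k/k$; one has $e_1=0$. We first claim that if $2\le k\le S$ and $|e_j|\le S$ for all $j<k$, then
\begin{equation}\label{ek}
e_k=(k\,\fall nk/n^k)^{1/2}\,a_k+\tO(n^{-1/2}).
\end{equation}
The main term on the right is $R^{-k}$ times the left side of \eqref{frob}. Write $\Phi=e^{V+E}$ there, and replace $E$ by its partial sum $E_0$ over $j<k$. This changes the right side of \eqref{frob} by exactly $e_kR^k$.

What remains can be computed as an integral over the ellipse $|G|=1/R$. This has length $O(R)$ and distance at least $cR$ from $[-2\sqrt n,2\sqrt n]$. Near it $V'''=O(R^{-2})$. Within distance $cR/S$ of it $E_0=\tO(1)$, so that $E_0^{(j)}=\tO(R^{-j})$ for $j\le3$. The shifts in \eqref{frob} are symmetric, so the integrand is
\[ G^{-k}\left(1+kE_0'(z)+\tO(R^{-2})\right). \]
In the variable $G$, the forms $G^{-k}dz=G^{-k}(n-G^{-2})\,dG$ and $G^{-k}dE_0$ have no residue. This proves \eqref{ek}. By induction \eqref{ek} holds for all $k\le M$, and hence
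\begin{equation}\label{esum}
\sum_{k\le M}e_k^2/k\le A+1.
\end{equation}

Next let $P_k(y)$ be the sum of the $k$th powers of the roots of $w^2-yw+n$. Factoring $z-y=(1-yG+nG^2)/G$ shows that
\[ R^ke_k=\sum_i\big(P_k(\alpha_i)-(-1)^kP_k(\beta_i)\big)+O(n^{(k+1)/2}). \]
For $0\le y\le2\sqrt n$ we have $|P_k(y)|\le2n^{k/2}$, and for larger $y$ both roots are positive. Thus
\begin{equation}\label{eW}
|e_k|\le C\sqrt n\,(W/R)^k,\qquad\text{and}\qquad e_k\ge(W/R)^k-C\sqrt n\,e^{-kt}\quad\text{for odd }k.
\end{equation}
Choose $k_0=O(\log n)$ so that the subtracted term is at most $1/4$ for $k\ge k_0$. Choose a constant $C'$ so that the sum of $1/(16k)$ over odd $k\in[k_0,C'k_0]$ exceeds $A+1$. If $(W/R)^{C'k_0}\ge1/2$, then $e_k\ge1/4$ for these $k$, contradicting \eqref{esum}. So $W/R\le1-c/\log n$.

By \eqref{eW}, the terms $k>M$ contribute $o(1)$ to $E$ when $|RG|\le e^{3/M}$. By \eqref{esum} the others contribute $O(\sqrt{\log M})$. Finally $|e_k|\le1/n$ for $k>M$. So \eqref{ek} holds up to $k=S$, which gives the last assertion.
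\end{proof}

The next proof is a steepest descent argument, of the kind used for normalized Schur functions in \cite{GP}. The difficulty is that for half of the values of $u$ the contour must enter the region where Lemma \ref{shape} says nothing.

\begin{lemma}\label{saddle}
If $|u|\le e^{2/M}/R$, then $|\Psi_\lambda(u)|\le n^2$.
\end{lemma}

\begin{proof}
By the maximum principle, continuity and symmetry, we may take $|u|=e^{2/M}/R$ and $\arg u=-\phi$ with $0\le\phi<\pi$. By \eqref{oo}, $\Gamma(z+\frac12)\Phi(z)=\sum_ks^*_{(k)}\Gamma(z+\frac12-k)$. Summing residues gives
\begin{equation}\label{mb}
\Psi_\lambda(u)=\frac{e^{1/u-nu}}{2\pi i}\int\Gamma(z+\tfrac12)\,\Phi(z)\,u^{z+1/2}\,dz,
\end{equation}
where the contour comes from $-\infty$, passes counterclockwise around $(-\infty,W+n/W]$, and returns. At distance at least $1$ from the negative axis, Stirling's formula gives $|\Gamma(z+\frac12)|\le C|e^{z\log z-z}|$. There the integrand, including the prefactor, is at most $C|u|^{1/2}e^{\re(Q+E)}$, where
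\[ Q(z)=z(\log u-\log G)-1/G+nG+1/u-nu,\qquad Q'(z)=\log u-\log G. \]

The curve $|G|=|u|$ is the ellipse $z(\theta)=R_+\cos\theta+iR_-\sin\theta$. Its semi-axes $R_\pm=1/|u|\pm n|u|$ are comparable to $R$, and $G(z(\theta))=|u|e^{-i\theta}$. We have $Q(z(\phi))=0$ and
\[ \frac d{d\theta}\re Q(z(\theta))=(\phi-\theta)R_-\cos\theta. \]
The horizontal derivative of $\re Q$ is $\log|u/G|$. This is positive outside the ellipse, negative inside, and at least $1$ for $|z|\ge CR$. The vertical derivative is $\arg G-\arg u$, which is bounded.

If $\phi\le\pi/2$, use the right half of the ellipse, together with the horizontal rays running left from $\pm iR_-$. On this contour $\re Q\le0$, and $|E|\le\log n$ by Lemma \ref{shape}.

If $\phi>\pi/2$, use the ray running left from $-iR_-$, the arc $-\pi/2\le\theta\le\pi-\phi$, a path from $z(\pi-\phi)$ to $z(\phi)$, and the ray running left from $z(\phi)$. Since $\re Q$ decreases along the horizontal chord from $z(\phi)$ to $z(\pi-\phi)$, the same bounds hold on the rays and the arc. It remains to choose the path, which will lie a little above this chord.

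Write the chord as $z(\phi)+x$ with $0\le x\le X$, and put $\Delta=x(X-x)/R$. Let $N$ be the norm whose unit circle is the ellipse. On the chord $1-N^2=x(X-x)/R_+^2$. The semi-axes of the level curves of $|G|$ inside the ellipse change at rate at most $R_+$ as functions of $\log|G|$. Hence $1-N\le(R_+/R_-)\log|G/u|$ there. Integrating the horizontal derivative gives
\[ \re Q(z(\phi)+x)\le-c\,x^2X/R^2. \]
In the upper half plane the vertical derivative is at most $C|z-z(\phi)|/R$ in absolute value, since it is bounded and $Q''=O(1/R)$ near the ellipse. So if $\delta>0$ is a small enough constant, the path $z=z(\phi)+x+i\delta\Delta$ satisfies
\[ \re Q(z)\le-c\,x^2X/R^2\le-c\,\Delta^2/R. \]

On this path $1-N(z)\le C\Delta/R$. If $\Delta\le c_1R/M$, with $c_1$ a small constant, then $|E(z)|\le\log n$ by Lemma \ref{shape}. Otherwise, move radially outward from $z$ through a distance $C\Delta$. The imaginary part stays at least $\delta\Delta$, and one ends at distance at least $\Delta$ outside the ellipse. So $z$ is joined to a disc on which $|E|\le\log n$ by a chain of boundedly many discs, with radii comparable to $\Delta$, on which \eqref{crude} holds. The three circles theorem, applied along the chain, gives $|E(z)|\le n^{1/2-c}$. This is smaller than $-\re Q(z)$, which is at least $c\sqrt n/M^2$.

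Thus $\re(Q+E)\le\log n$ on the whole contour, with exponential decay for $|z|\ge CR$. Translate the contour by $i$ to keep it away from the negative axis. This changes $\re Q$ by $O(1)$ and does not affect the bounds on $E$. Now \eqref{mb} gives $|\Psi_\lambda(u)|\le C|u|^{1/2}Rn\le n^2$.
\end{proof}

\begin{proof} (Of Proposition \ref{tail})
The first claim is in Lemma \ref{shape}. The pair $(\lambda',t)$ is also $A$-regular, so Lemmas \ref{saddle} and \ref{ode} give
\[ |c_{(i|j)}|\le n^6(j+1)\big(Re^{-2/M}\big)^{i+j+1}. \]
Apply Lemma \ref{hooks} at time $t-1/M$, so that $x=e^{2/M}/R^2$. This yields
\[ \sum_\nu e^{-2(t-1/M)\kappa(|\nu|)}f_\nu(\lambda)^2\le\prod_{j\ge0}\big(1+n^{13}e^{-j/M}\big)\le\exp(CM\log^2n). \]
For $|\nu|>S$ we have $e^{-2\kappa(|\nu|)/M}\le e^{-2M^2}$, and the result follows.
\end{proof}

\subsection{Permutations of small support} \label{small}

There are superpolynomially many classes with $|\nu|\le S$, so we do not estimate their characters one at a time. Instead we show that the vector of all of them nearly solves the differential equations which characterize $g_{\lambda,t}$.

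\begin{prop}\label{near}
Let $(\lambda,t)$ be $A$-regular and let $v=\sum_{|\nu|\le S}e^{-t|\nu|}f_\nu(\lambda)h_\nu$. Then $\|g_{\lambda,t}\|_2\le C$ and $\|v-g_{\lambda,t}\|_2=\tO(n^{-1/2})$.
\end{prop}

\begin{proof}
Write $g=g_{\lambda,t}$. The bound on $\|g\|_2$ follows from part 3 of Lemma \ref{gfacts}. Define $v'$ like $v$, but summing over $|\nu|\le3S$. By Proposition \ref{tail}, $\|v'-v\|_2^2\le2e^{-M^2}$. Note that $\|v\|_2\ge1$, since $v$ has mean $1$.

For $k\le S$ and $|\nu|\le2S$, multiply the identity
\[ f_k(\lambda)f_\nu(\lambda)=\sum_{\nu'}\langle f_kf_\nu,f_{\nu'}\rangle_\pi f_{\nu'}(\lambda) \]
by $e^{-t(k+|\nu|)}$, and apply Lemma \ref{mult} with $s=3S$. The left side becomes the coefficient of $h_\nu$ in $a_kv'$. The main term on the right is the coefficient of $h_\nu$ in $(\partial_k+q_k\partial_k^*)v'$.

In the error term, the entries of the error matrix are multiplied by $e^{-t(k+|\nu|-|\nu'|)}\le1$. Split that matrix into $2k+1$ parts according to $|\nu|-|\nu'|$. No part has larger norm than the whole, so the resulting operator has norm $\tO(n^{-1/2})$. We may then replace $v'$ by $v$, and conclude that
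\[ \|(\partial_k+q_k\partial_k^*-a_k)v\|_2=\tO(n^{-1/2})\,\|v\|_2. \]
For $k\le M$, the function on the left equals $(1-q_k)\,g\,\partial_k(v/g)$. For $M<k\le S$, both $q_k$ and $a_k$ are $\tO(n^{-1/2})$, and $g$ does not involve $Z_k$. Thus $\|g\,\partial_k(v/g)\|_2=\tO(n^{-1/2})\|v\|_2$ for all $k\le S$.

The probability measure with density proportional to $g^2$ is a product of Gaussians with variances at most $1$. Its Poincar\'e inequality, applied to $v/g$, gives a number $y$ such that $\|v-yg\|_2=\tO(n^{-1/2})\|v\|_2$. Both $v$ and $g$ have mean $1$, so $|1-y|$ obeys the same bound. Hence $\|v-g\|_2=\tO(n^{-1/2})\|v\|_2$. As $\|g\|_2\le C$, it follows that $\|v\|_2\le C$, and the proof is complete.
\end{proof}

Let $U$ send $h_\nu$ to $f_\nu$ if $|\nu|\le n$, and to $0$ otherwise. It is a contraction from the Gaussian $L^2$ space to $L^2(\pi)$.

\begin{lemma}\label{transfer}
If $(\lambda,t)$ is $A$-regular, then $\frac12\|Ug_{\lambda,t}-1\|_{L^1(\pi)}=D(\lambda,t)+o(1)$.
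\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Let $g'$ be obtained from $g=g_{\lambda,t}$ by changing the variances with $k>J$ to $1$. By part 3 of Lemma \ref{gfacts}, we can choose $J=J(A,\epsilon)$ so that $\|g-g'\|_2\le\epsilon$.

The density $g'$ is a function of $Z_2,\dots,Z_J$ and one linear form $Y=\sum_{J<k\le M}y_kZ_k$ with $\sum y_k^2=1$. As a function of these $J$ variables, it lies in a compact subset of $L^2$ which does not depend on $n$. So $\|g-p(Z_2,\dots,Z_J,Y)\|_2\le2\epsilon$ for some $p$ in a fixed finite set of polynomials.

Put $Y'=\sum y_kf_k$. For any fixed polynomial $p$, repeated use of Lemma \ref{mult} gives
\[ \|U\,p(Z_2,\dots,Z_J,Y)-p(f_2,\dots,f_J,Y')\|_{L^2(\pi)}=\tO(n^{-1/2}). \]
Taking means shows that the moments of $(f_2,\dots,f_J,Y')$ under $\pi$ converge to those of a standard Gaussian vector, uniformly in $(y_k)$. So this vector converges in distribution, with uniformly integrable powers, and the mean of $|p-1|$ converges to its Gaussian value. Since $D(\lambda,t)=\frac12\|g-1\|_1$ and $\epsilon$ is arbitrary, the lemma follows.
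\end{proof}

\subsection{Proof of Theorem \ref{thm}} \label{finish}

We treat both parts together, taking $b=1$ in part 1.

\begin{lemma}\label{reg}
Let $(\lambda,t)$ be $A$-regular, and let $|rb/n-t|\le\log^{-8}n$. Then
\[ \|K^r_\lambda-\pi\|_{TV}=D(\lambda,t)+o(1), \]
uniformly in $\lambda$, $t$, $r$ and $\eta$.
\end{lemma}

\begin{proof}
Choose constituents $\mu^1,\dots,\mu^r$ of $\eta$ independently, taking $\mu$ with probability $m_\mu d_\mu/d_\eta$. Let $\psi=\prod_i\hc^{\mu^i}$. By \eqref{diag}, $K^r_\lambda/\pi$ is the mean of the random probability density $\sum_\nu\psi(\nu)f_\nu(\lambda)f_\nu$.

Let $n\delta_i$ be the depth of $\mu^i$. The sum $\sum\delta_i$ has mean $t+O(\log^{-8}n)$. This holds in part 1 too, because there the mean depth is $1-1/n$. Its variance is $O(\log^{-7}n)$. So with probability $1-o(1)$,
\[ \sum\delta_i=t+o(1/M)\qquad\text{and}\qquad\sum\delta_i^2=o(1/M). \]
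Put $t'=t-1/M$. On this event, Lemma \ref{depth} gives $|\psi(\nu)|\le e^{-t'\kappa(|\nu|)}$ for all $\nu$, and
\[ \psi(\nu)=e^{-t'|\nu|}\,e^{-(1+o(1))|\nu|/M}\qquad\text{uniformly for }|\nu|\le S. \]

The pair $(\lambda,t')$ is $e^2A$-regular. By Proposition \ref{tail}, the terms with $|\nu|>S$ are negligible in $L^2(\pi)$. For the others, the factor $e^{-(1+o(1))|\nu|/M}$ differs from $e^{-|\nu|/M}$ by $o(1)$, uniformly in $\nu$. By \eqref{mehler}, multiplying the Hermite coefficients of $g_{\lambda,t'}$ by $e^{-|\nu|/M}$ produces $g_{\lambda,t}$. So Proposition \ref{near}, applied at time $t'$, shows that the random density is within $o(1)$ of $Ug_{\lambda,t}$ in $L^2(\pi)$.

The complementary event contributes $o(1)$ in $L^1(\pi)$. Lemma \ref{transfer} now gives the result.
\end{proof}

\begin{proof} (Of Theorem \ref{thm})
Put $t=rb/n$. Both $\|K^r_\lambda-\pi\|_{TV}$ and $D(\lambda,t)$ are nonincreasing in $r$, and one step changes $t$ by at most $\log^{-8}n$.

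Since $f_k^2\le n^k$, the pair $(\lambda,\log n)$ is $1$-regular, and $D(\lambda,\log n)=o(1)$ by part 3 of Lemma \ref{gfacts}. By Lemma \ref{reg} and monotonicity, both distances are $o(1)$ for $t\ge\log n$.

Now fix $A$, and let $t_A\le\log n$ be the least time at which $(\lambda,t_A)$ is $A$-regular. If $t_A\le t\le\log n$, then Lemma \ref{reg} applies. If $t<t_A$, apply that lemma at time $t_A$ with $\lceil nt_A/b\rceil$ steps. It shows that both distances are at least $D(\lambda,t_A)-o(1)$. Either $t_A=1/A$, or the sum in the definition of regularity equals $A$ at time $t_A$. By part 2 of Lemma \ref{gfacts},
\[ D(\lambda,t_A)\ge1-e^{-A/8}-2A^{-1/4}. \]
In every case the two distances differ by at most $e^{-A/8}+2A^{-1/4}+o(1)$. Letting $n\to\infty$ and then $A\to\infty$ completes the proof.
\end{proof}

\begin{proof} (Of Corollary \ref{cor})
At time $t=T(\lambda)+c$ we have $|a_k|\le e^{-kc}$ and $q_k\le e^{-2kc}$. For $c\ge1$, part 3 of Lemma \ref{gfacts} gives $4D^2\le\|g\|_2^2-1\le2e^{-4c}$, which proves part 1. At time $T(\lambda)-c$ some $|a_k|$ is at least $e^{2c}$, so part 2 follows from part 2 of Lemma \ref{gfacts}.

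These two bounds give a cutoff at $nT/b$ steps when $T\to\infty$. Suppose instead that $T$ is bounded along a subsequence. By part 1, a cutoff would have to occur at bounded $t$. This is impossible, because $D\ge c$ for bounded $t$. So part 3 holds.

For part 4, recall that $f_k$ has mean square $1$ under $\pi$. So discarding the coordinates $k>J$ changes $D(\lambda,t)$ by an amount which is small in probability when $J$ is large, uniformly in $n$. The same is true of the proposed limit. What is left is a continuous function of $t$ and $f_2,\dots,f_J$. These variables are asymptotically independent standard normals, as seen in the proof of Lemma \ref{transfer}.
\end{proof}

\section{Asymptotic description of the transition probabilities} \label{local}

Because Propositions \ref{tail} and \ref{near} are $L^2$ estimates, they also determine individual multiplicities. For a related asymptotic formula, concerning Kronecker coefficients of three representations of nearly maximal dimension, see \cite{Sl}.

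\begin{theorem}
Let $\eta$ be the defining representation. Suppose that $(\lambda,t_1)$ and $(\mu,t_2)$ are $A$-regular and that $r=n(t_1+t_2)$ is an integer. Then
\[ \frac{n!\ m_\mu(\lambda\otimes\eta^{\otimes r})}{n^r\,d_\lambda d_\mu}=\frac{K^r(\lambda,\mu)}{\pi(\mu)}=g_{\lambda,r/n}\big(f_2(\mu),\dots,f_M(\mu)\big)+\tO(n^{-1/2}). \]
\end{theorem}

\begin{proof}
The first equality is the definition of the chain. By \eqref{diag}, the middle term is the inner product of the vectors with coordinates $(1-|\nu|/n)^{nt_1}f_\nu(\lambda)$ and $(1-|\nu|/n)^{nt_2}f_\nu(\mu)$.

For $t\le2\log n$, the factor $(1-s/n)^{nt}$ is at most $e^{-t\kappa(s)}$, and it equals $e^{-ts}(1+\tO(1/n))$ when $s\le S$. By Propositions \ref{tail} and \ref{near}, the two vectors are within $\tO(n^{-1/2})$ of the Hermite coefficients of $g_{\lambda,t_1}$ and $g_{\mu,t_2}$, which have bounded norms. By \eqref{mehler}, $\langle g_{\lambda,t_1},g_{\mu,t_2}\rangle$ is the stated main term.
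\end{proof}

If $r/n$ is bounded away from $0$ and $\infty$, take $t_1=t_2$. By Markov's inequality, the hypotheses then hold for all pairs $(\lambda,\mu)$ outside a set of $\pi\times\pi$ measure $O(1/A)$.

\end{document}
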